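# The topological four-genera of knots with a given Seifert form

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Kim proved that every Seifert form with nontrivial Alexander polynomial is realized by infinitely many pairwise non-concordant knots. We prove a sharp quantitative version. The knots can be chosen linearly independent, each with the largest four-genus that the form allows, and any two at the largest cobordism distance that the form allows. We also determine exactly which four-genera occur for a given form, and show that each positive value occurs in infinitely many concordance classes. Along the way we prove two conjectures of Feller and Lewark for all links: the algebraic genus is the optimal upper bound for the topological four-genus in terms of the Seifert form, and it equals the $\mathbb Z$-slice genus.

## 1. Introduction

Links are oriented and Seifert surfaces are connected. A *spanning surface* for a link $L\subset S^3$ is a compact, connected, oriented, locally flat surface properly embedded in $B^4$ with boundary $L$. Its least possible genus is $g_4(L)$. The least genus of a spanning surface whose complement has fundamental group $\mathbb Z$ is $g_{\mathbb Z}(L)$. Concordance is topological, and the cobordism distance between knots is $d(K,K')=g_4(K\#-K')$.

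Put $\Lambda=\mathbb Z[t^{\pm1}]$. For a square integer matrix $V$, put $A_V=tV-V^T$, and call $V$ *Alexander-trivial* if $\det A_V$ is a unit of $\Lambda$. The *codimension* of a principal submatrix is the number of deleted rows. The empty submatrix is allowed.

Let $L$ have $r$ components and Seifert matrix $V$. The *algebraic genus* $g_{\rm alg}(L)=g_{\rm alg}(V)$ of Feller and Lewark is characterized as follows [FL1, Definition 5 and Proposition 10]: the number $2g_{\rm alg}(L)+r-1$ is the least codimension of an Alexander-trivial principal submatrix of a matrix S-equivalent to $V$. Using Freedman's theorem, they proved [FL1, Theorem 1]

$$g_4(L)\le g_{\mathbb Z}(L)\le g_{\rm alg}(L).\tag{1}$$

For a $2h\times 2h$ Seifert matrix $V$ of a knot $K$, *Taylor's invariant* $g_T(V)$ is $h$ minus the largest rank of a subgroup on which $V$ vanishes. One has $g_T(V)\le g_4(K)$, and some knot with Seifert matrix $V$ attains equality [T]. See [FL1, §1.5] for the locally flat setting.

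### Previous results

Let $V$ be a Seifert matrix of a knot, with Alexander polynomial $\Delta_V\ne1$.

* Extending work of Livingston [L1], Kim [K1] showed that infinitely many pairwise non-concordant knots have Seifert matrix $V$.
* When $\deg\Delta_V>2$, Cochran and Kim [CK] obtained such families sharing higher-order Alexander invariants as well. Kim obtained linearly independent families when $V$ is algebraically slice [K2, K3].
* Feller and Lewark [FL1, §1.6] realized $V$ by a knot with $g_4\ge\max_q\lceil r_q/(2q-2)\rceil$. Here $q$ runs over prime powers, and $r_q$ is the least number of generators of the first homology of the $q$-fold branched cover.

Feller and Lewark conjectured two statements for all links [FL1, Questions 1 and 2]. The first is that $g_{\mathbb Z}=g_{\rm alg}$. The second is that $g_{\rm alg}$ is the maximum of $g_4$ on each S-equivalence class. They proved the first for knots [FL2], and Feller, Park and Powell treated boundary links [FPP]. To my knowledge, the first has remained open for general links, and the second even for knots. Genus bounds from $L^2$-signatures have been applied to specially constructed families in [Cha, CMP].

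### New results

For a finitely supported integer sequence $a=(a_i)$ and knots $K_i$, write $|a|=\sum|a_i|$ and $K_a=\#_i\,a_iK_i$.

**Theorem A.** *Let $V$ be a Seifert matrix of a knot with $\Delta_V\neq1$, and let $0<\varepsilon<1/2$. There are knots $K_1,K_2,\dots$ with Seifert matrix $V$ such that, for every $a$,*

$$g_{\rm alg}(K_a)-\varepsilon|a|\ \le\ g_4(K_a)\ \le\ g_{\rm alg}(K_a).\tag{2}$$

*Moreover:*

1. *$g_4(K_a)=g_{\rm alg}(K_a)$ whenever $|a|<1/\varepsilon$. In particular, $g_4(K_i)=g_{\rm alg}(V)$, and $d(K_i,K_j)=g_{\rm alg}(V\oplus-V)$ for $i\ne j$.*
2. *$(\tfrac12-\varepsilon)|a|\le g_4(K_a)\le g_{\rm alg}(V)\,|a|$ for every $a$. Thus the $K_i$ are linearly independent in the concordance group and span a bi-Lipschitz copy of $(\bigoplus_{\mathbb N}\mathbb Z,\ell^1)$.*

By (1), the two values in part 1 are the largest possible for knots with Seifert matrix $V$. Kim's theorem is the assertion $d(K_i,K_j)\ge1$.

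**Theorem B.** *Every Seifert matrix $V$ of a link is realized by a link $L'$ with $g_4(L')=g_{\rm alg}(V)$. Moreover, $g_{\mathbb Z}(L)=g_{\rm alg}(L)$ for every link $L$.*

This proves both conjectures of Feller and Lewark.

**Theorem C.** *Let $V$ be a Seifert matrix of a knot with $\Delta_V\ne1$. The four-genera of knots with Seifert matrix $V$ are exactly the integers $g$ with $g_T(V)\le g\le g_{\rm alg}(V)$. Each such $g\ge1$ is attained by infinitely many pairwise non-concordant knots with Seifert matrix $V$.*

For example, let $V_0$ have the cyclotomic polynomial $\Phi_{30}$ as its Alexander polynomial, and let $V=(V_0\oplus-V_0)^{\oplus n}$. Then $g_T(V)=0$, and all $r_q$ vanish by [L1]. The earlier results listed above give only a knot with $g_4\ge1$. Theorem A gives knots with $g_4=g_{\rm alg}(V)\ge n$, by (8) below.

These theorems rest on the following inequality. Write $\mu(M)$ for the least number of generators of a $\Lambda$-module $M$. Homology with $\Lambda$ coefficients always refers to the infinite cyclic cover determined by sending each oriented meridian to $t$.

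**Theorem D.** *Let $\Sigma$ be a spanning surface for a link $L$, and let $I_\Sigma$ be the image of $H_1(S^3\setminus L;\Lambda)\to H_1(B^4\setminus\Sigma;\Lambda)$. Then*

$$g_{\rm alg}(L)\le g(\Sigma)+\mu(I_\Sigma).$$

We prove Theorem D in §§3–4. We then tie knots with large signatures into the bands of a Seifert surface, which forces $I_\Sigma$ to be small for every minimal genus $\Sigma$.

This construction, combined with the Cheeger–Gromov bound, is that of [K1]; see also [CT]. The use of metabelian groups with $p$-torsion follows [CO, K3], and the 4-manifold used in §5 follows [Cha]. Stable genus estimates with an arbitrarily small error appear, for particular knots, in [L2]. I do not know whether (2) can be achieved with $\varepsilon=0$.

## 2. Preliminaries

S-equivalence is generated by unimodular congruence and the enlargements

$$V\longmapsto\begin{pmatrix}V&\xi&0\\0&0&1\\0&0&0\end{pmatrix},\qquad V\longmapsto\begin{pmatrix}V&0&0\\\xi^T&0&0\\0&1&0\end{pmatrix},\tag{3}$$

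where $\xi$ is an integer column vector.

A spanning surface $\Sigma$ for $L$ has a normal bundle [FQ, §9.3]. Let $E$ and $Z$ be the exteriors of $L$ and $\Sigma$. Then $H_1(Z)=\mathbb Z$, generated by a meridian, and $\partial Z=E\cup(\Sigma\times S^1)$. We choose the trivialization so that the infinite cyclic cover restricts to $\Sigma\times\mathbb R$. Thus $t-1$ annihilates $H_*(\Sigma\times S^1;\Lambda)$.

The module $B_\Sigma=H_1(Z;\Lambda)$ is finitely generated, and the Wang sequence gives $(t-1)B_\Sigma=B_\Sigma$. The same remarks apply to the exterior of a closed, connected, oriented, locally flat surface in $S^4$.

**Lemma 1.** *Let $B$ be a finitely generated $\Lambda$-module with $(t-1)B=B$, and let $I\subset B$ be a submodule.*

* (a) *The element $t-1$ acts invertibly on every subquotient of $B$.*
* (b) *For every prime $p$ and $e\ge1$, the group $B/p^eB$ is a finite $p$-group. For $e$ large, $I\cap p^eB\subset pI$.*
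* (c) *$\mu(I)\le2\max_p\mu(I/pI)$, where $p$ runs over the primes.*
* (d) *Every nonzero $x\in B$ has nonzero image in some $B/p^eB$.*

*Proof.* By the determinant trick, $B$ is annihilated by some $f\in\Lambda$ with $f(1)=1$. Since $t-1$ is a unit modulo $f$, (a) follows. Since $f\not\equiv0\pmod p$, the ring $\Lambda/(p^e,f)$ is finite. Together with the Artin–Rees lemma, this gives (b).

For (c), let $k=\max_p\mu(I/pI)$. Choose a prime $p$ dividing neither extreme coefficient of $f$. Then $I\otimes\mathbb Z_{(p)}$ is finitely generated over $\mathbb Z_{(p)}$. Lift $k$ generators of $I/pI$ to $I$, and let $I'$ be the quotient of $I$ by the submodule they generate. Nakayama's lemma gives $I'\otimes\mathbb Z_{(p)}=0$.

As $I'$ is finitely generated over $\Lambda$, it is annihilated by a positive integer. Hence it is a finite direct sum of $q$-primary parts $I'_q$, with $q$ prime. Each $I'_q$ is generated by $k$ elements, because $I'_q/qI'_q$ is a quotient of $I/qI$ and $q$ acts nilpotently on $I'_q$. By the Chinese remainder theorem, $\mu(I')\le k$. This proves (c).

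For (d), apply (c) and then (b) to $I=\Lambda x$. ∎

## 3. A matrix criterion

Let the bar denote the involution $t\mapsto t^{-1}$, and put $U^*=\overline U^{\,T}$. Call a square matrix $U$ over $\Lambda$ *$t$-skew* if $U=-tU^*$. Every $A_V$ is $t$-skew. The next proof is a version of Higman's linearization trick.

**Lemma 2.** *Suppose that $A_V$ is a principal submatrix of codimension $w$ of a $t$-skew matrix $U$ that is invertible over $\Lambda$. Then $V$ is S-equivalent to a matrix with an Alexander-trivial principal submatrix of codimension $w$.*

*Proof.* Call the $w$ deleted indices the *border*. The entries of $U$ satisfy $u_{ji}=-t\,\overline{u_{ij}}$. In particular, a diagonal entry $\sum z_kt^k$ has $z_k=-z_{1-k}$, so it equals $z-t\bar z$ for $z=\sum_{k\ge1}z_kt^k$. We can therefore write

$$U=A_M+\sum_s\left(t^{k_s}y_sx_s^T-t^{1-k_s}x_sy_s^T\right).\tag{4}$$

Here $M$ is an integer matrix that becomes $V$ when the border is deleted, the $x_s$ and $y_s$ are integer column vectors, and each $y_s$ is supported on the border. We induct on $\sum_s\operatorname{dist}(k_s,\{0,1\})$.

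Suppose that some term has exponent $k\notin\{0,1\}$. Separate it off, writing

$$U=U_0+t^kyx^T-t^{1-k}xy^T.$$

According as $k\le-1$ or $k\ge2$, put

$$U'=\begin{pmatrix}U_0&tx&t^{k+1}y\\-x^T&0&t\\-t^{-k}y^T&-1&0\end{pmatrix}
\qquad\text{or}\qquad
U'=\begin{pmatrix}U_0&-x&t^{k-1}y\\tx^T&0&-1\\-t^{2-k}y^T&t&0\end{pmatrix}.$$

In both cases $U'$ is $t$-skew, its lower right $2\times2$ block has determinant $t$, and the Schur complement of that block is $U$. So $U'$ is invertible.

Keep the same border. Since $y$ is supported on it, deleting the border from $U'$ leaves $A_{V'}$, where $V'$ is one of the enlargements (3). The vector $\xi$ is the part of $x$ off the border.

The matrix $U'$ has an expression (4) in which the other terms are padded with zeros. The chosen term is replaced by one with the same $y$, with the last basis vector in place of $x$, and with exponent $k+1$ or $k-1$, respectively. The induction parameter has dropped by one.

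It remains to treat the case where all $k_s\in\{0,1\}$. Such terms equal $A_{-x_sy_s^T}$ or $A_{y_sx_s^T}$, so they can be absorbed into $A_M$. Then $U=A_M$ and $M$ is Alexander-trivial. Order the border last and set

$$M=\begin{pmatrix}V&M_{12}\\M_{21}&M_{22}\end{pmatrix},\qquad
V''=\begin{pmatrix}V&M_{12}&0\\M_{21}&M_{22}&\mathrm{Id}_w\\0&0&0\end{pmatrix}.$$

The matrix $V''$ contains $M$ with codimension $w$. Use its last $w$ columns to clear $M_{21}$ and $M_{22}$. The corresponding row operations change nothing, so this is a congruence. After reordering the basis, the result is obtained from $V$ by $w$ enlargements of the first type in (3). ∎

## 4. Proof of Theorem D

Let $F$ be a Seifert surface for $L$ with an $m\times m$ Seifert matrix $V$. Put

$$b=b_1(\Sigma)=2g(\Sigma)+r-1,\qquad k=\mu(I_\Sigma).$$

We will show that $A_V$ is a principal submatrix of an invertible $t$-skew matrix of size $m+b+2k$. Lemma 2 then gives $2g_{\rm alg}(L)+r-1\le b+2k$, which is the theorem.

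Push $F$ into a second 4-ball, and let $Y$ be its exterior. The union $S=F\cup-\Sigma\subset S^4$ is a closed connected surface with $b_1(S)=m+b$. Its exterior is $X=Y\cup_EZ$, and $\partial X=S\times S^1$. For a $\Lambda$-module $M$, write $M^\vee=\operatorname{Hom}_\Lambda(M,\Lambda)$.

### Step 1. The form of $Y$

We recall a standard calculation; compare [Ka, Chapter XII]. Cutting $Y$ along the trace of the push gives a 4-ball $D$. One recovers $Y$ by identifying $F\times[1,2]$ with $F\times[-2,-1]$, inside a bicollar of $F$ in $\partial D$, by $(x,s)\sim(x,-s)$. The infinite cyclic cover is a chain of copies of $D$. Mayer–Vietoris gives

$$H_1(Y;\Lambda)=0,\qquad H_2(Y;\Lambda)\cong H_1(F)\otimes\Lambda=\Lambda^m.$$

A cycle $x$ on $F$ corresponds to $c_+-tc_-$, where $c_\pm$ are 2-chains in $D$ bounded by the two push-offs of $x$. Intersection numbers of such chains are linking numbers of their boundaries. So the equivariant intersection matrix is

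$$(1-t)V+(1-t^{-1})V^T=(t^{-1}-1)A_V.$$

Other conventions replace $V$ by $-V$ or $\pm V^T$. This does not affect our goal, since the negative and the transpose of a $t$-skew matrix are $t$-skew.

### Step 2. A unimodular form from $X$

Let $H=H_2(X;\Lambda)$, with its Hermitian intersection form $\lambda$. Evaluating $\lambda(x,y)$ at $t=1$ gives the intersection number of two cycles in $S^4$, which is zero. Hence

$$\lambda=(t^{-1}-1)\beta$$

for a $\Lambda$-valued sesquilinear form $\beta$. It satisfies $\beta(x,y)=-t\,\overline{\beta(y,x)}$.

The dual of a finitely generated $\Lambda$-module is a second syzygy. It is projective because $\Lambda$ has global dimension two, and finitely generated projective $\Lambda$-modules are free [Sw]. Thus $H^\vee$ and $P=H^{\vee\vee}$ are free, and $P^\vee=H^\vee$.

The adjoint of $\beta$ is a conjugate-linear map from $H$ to the free module $P^\vee$, so it factors uniquely through $H\to P$. This extends $\beta$ to $P$. The extension has the same symmetry, because $H\to P$ has torsion cokernel. Let $G$ be its Gram matrix, a $t$-skew matrix of some size $n$.

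**Claim.** *The matrix $G$ is invertible over $\Lambda$, and $n=m+b$.*

Let $\pi\in\Lambda$ be irreducible, and let $R$ be obtained from $\Lambda$ by inverting all elements coprime to $\pi\bar\pi$. This ring inherits the involution. It is a UFD with at most two primes up to units, so it is a PID. The module $P\otimes R$ is $H_2(X;R)$ modulo torsion. The adjoint of $\lambda$ is the composite

$$H_2(X;R)\to H_2(X,\partial X;R)\cong H^2(X;R)\to\operatorname{Hom}_R(H_2(X;R),R).\tag{5}$$

Suppose first that $\pi$ is not associated to $t-1$. Then $t-1$ is a unit of $R$, so $H_*(\partial X;R)=0$. Hence (5) is onto, and $G$ is invertible over $R$.

Now suppose that $\pi=t-1$. Then $H_1(X;R)=0$ by Nakayama's lemma, so the last map in (5) is an isomorphism. The exact sequence of $(X,\partial X)$ shows that the cokernel of (5) is

$$H_1(S\times S^1;R)\cong(R/(t-1))^{m+b}.$$

This module is presented by the $n\times n$ matrix $(t^{-1}-1)G$, all of whose entries are divisible by $t-1$. Smith normal form shows that $n=m+b$ and that $G$ is invertible over $R$.

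Thus no irreducible element divides $\det G$, which proves the claim.

### Step 3. The failure of $H_2(Y;\Lambda)$ to split off

Let $j:\Lambda^m=H_2(Y;\Lambda)\to P$ be the natural map. By Step 1, it pulls $\beta$ back to the form with matrix $A_V$. We show that

$$\mu(\operatorname{coker}j^\vee)\le k.\tag{6}$$

All coefficients in this step are $\Lambda$. Poincaré duality is conjugate-linear, which does not affect numbers of generators.

The evaluation map $H^2(Y)\to H_2(Y)^\vee$ is onto. Indeed, the obstructions in the universal coefficient spectral sequence come from $\operatorname{Ext}^2(H_1(Y),\Lambda)$ and $\operatorname{Ext}^3(H_0(Y),\Lambda)$, and both vanish. So $\operatorname{coker}j^\vee$ is a quotient of $\operatorname{coker}(H^2(X)\to H^2(Y))$. By exactness and excision, the latter is isomorphic to the image of

$$H^2(Y)\to H^2(E)\to H^3(Z,E).$$

The first map is onto, since $H^3(Y,E)\cong H_1(Y,F\times S^1)=0$. Up to sign, the second map is Poincaré dual to the map

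$$H_1(E,\partial E)\to H_1(Z,\Sigma\times S^1)$$

induced by inclusion.

By Lemma 1(a), the map $H_1(\Sigma\times S^1)\to B_\Sigma$ is zero. Also, $H_0(\Sigma\times S^1)\to H_0(Z)$ is an isomorphism. Hence $H_1(Z,\Sigma\times S^1)=B_\Sigma$.

Let $I'\subset B_\Sigma$ be the image of $H_1(E,\partial E)$. It contains $I_\Sigma$, and $I'/I_\Sigma$ is a subquotient of $H_0(\partial E)$, which is annihilated by $t-1$. By Lemma 1(a), $I'=I_\Sigma$. This proves (6).

### Step 4. Stabilization

Choose $f_1,\dots,f_k\in(\Lambda^m)^\vee$ generating $\operatorname{coker}j^\vee$. Let $P'$ be the orthogonal sum of $P$ and $k$ planes with bases $u_i,v_i$ and Gram matrix $\left(\begin{smallmatrix}0&t\\-1&0\end{smallmatrix}\right)$. The form on $P'$ is $t$-skew and unimodular. Define

$$j':\Lambda^m\to P',\qquad j'(x)=j(x)+\sum_if_i(x)u_i.$$

The $u_i$ are orthogonal to $P$, to each other and to themselves. So $j'$ also pulls the form back to $A_V$.

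The dual of $j'$ is onto, so $j'$ is split injective. A complement to its image is projective, hence free. Extend the image of the standard basis of $\Lambda^m$ to a basis of $P'$. The resulting Gram matrix is invertible and $t$-skew, has size $m+b+2k$, and contains $A_V$ as a principal submatrix. ∎

## 5. A signature estimate

### Facts about $\rho$-invariants

Let $M$ be a closed oriented 3-manifold and $\phi:\pi_1M\to\Gamma$ a homomorphism to a countable group. We use the following properties of the Cheeger–Gromov invariant $\rho(M,\phi)$.

* **(R1)** If $W$ is a compact oriented topological 4-manifold with a homomorphism $\pi_1W\to\Gamma$, the sum of the $\rho$-invariants of its boundary components is $\operatorname{sign}^{(2)}_\Gamma W-\operatorname{sign}W$. The invariant changes sign with the orientation, and is unchanged by composing $\phi$ with an injection [COT, §5; CW].
* **(R2)** For fixed $M$, the number $|\rho(M,\phi)|$ is bounded independently of $\Gamma$ and $\phi$ [ChG].
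* **(R3)** Let $M_J$ be zero surgery on a knot $J$. If $\phi$ has cyclic image of prime power order $q$, then $\rho(M_J,\phi)=\frac1q\sum_{\omega^q=1}\sigma_J(\omega)$, where $\sigma_J$ is the Levine–Tristram signature [CO, Lemma 8.7]. Trivial $\phi$ gives zero.

For a link $L$, let $M_L$ be the result of surgery with the framing given by a Seifert surface. Equivalently, the surgery longitudes have total linking number zero with $L$. Let $c(L)$ be the supremum of $|\rho(M_L,\phi)|$ over all homomorphisms to countable metabelian groups. It is finite by (R2), and $c(-L)=c(L)$.

Let $T$ be the trefoil whose signature function is nonnegative, and put $\tau(q)=\frac1q\sum_{\omega^q=1}\sigma_T(\omega)$. For $\theta\in[0,1]$, the value $\sigma_T(e^{2\pi i\theta})$ is $2$ on $(1/6,5/6)$ and $0$ outside $[1/6,5/6]$. For $q\geq2$, at least half of the $q$th roots of unity lie in the open arc. Thus

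$$\tau(1)=0,\qquad 1\le\tau(q)\le2\quad(q\ge2).\tag{7}$$

We need only a rough form of the usual satellite formula.

**Lemma 3.** *Let $\eta$ be a framed knot in a closed connected oriented 3-manifold $M$. Form $M'$ by replacing a tubular neighbourhood of $\eta$ with the exterior of a knot $J$, matching the longitude of $J$ with the meridian of $\eta$ and the meridian of $J$ with the longitude of $\eta$. A homomorphism $\phi$ from $\pi_1M'$ to a metabelian group induces homomorphisms $\phi_0$ on $\pi_1M$ and $\phi_J$ on $\pi_1M_J$, agreeing with $\phi$ on the common pieces, and*

$$|\rho(M',\phi)-\rho(M,\phi_0)-\rho(M_J,\phi_J)|\le2.$$

*Proof.* Glue $M\times[0,1]$ to $M_J\times[0,1]$ by identifying the neighbourhood of $\eta$ in $M\times1$ with the surgery solid torus in $M_J\times1$. This gives a cobordism $C$ from $M\sqcup M_J$ to $M'$.

The group $\pi_1C$ is the quotient of $\pi_1M'$ by the normal closure of the longitude of $J$. That longitude lies in the second derived subgroup of the group of $J$, so $\phi$ extends over $C$.

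Up to homotopy, $C$ is obtained from $M\sqcup M_J$ by attaching one 1-cell and one 2-cell. Intersection forms vanish on classes from the boundary. Hence the ordinary and $L^2$-signatures of $C$ each have absolute value at most one. Apply (R1). ∎

Taking $\eta$ to be a meridian of a knot $K$ gives $c(K\#J)\le c(K)+c(J)+2$.

### Tying knots into bands

Present a Seifert surface $F$ for $L$ as a disc with $m$ bands. Let $\eta_l\subset S^3\setminus F$ be a small circle around the $l$th band.

For $\mathbf w=(w_1,\dots,w_m)\in\mathbb Z^m$, let $L(\mathbf w)$ be obtained by tying the knot $w_lT$ into the $l$th band with zero framing. Here $w_lT$ is the connected sum of $|w_l|$ copies of $T$ or $-T$, according to the sign of $w_l$. We call $w_l$ the *weight* of the band.

This operation does not change the Seifert matrix. The manifold $M_{L(\mathbf w)}$ is obtained from $M_L$ by the operation of Lemma 3 along each $\eta_l$.

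The meridians of the inserted knot exteriors encircle the bands of the new Seifert surface, and so form a basis for the first homology of its complement. Their lifts therefore generate $H_1(S^3\setminus L(\mathbf w);\Lambda)$. If $\Sigma$ is a spanning surface for $L(\mathbf w)$, let $x_1,\dots,x_m\in B_\Sigma$ be the images of these lifts. They generate $I_\Sigma$.

**Proposition 4.** *Let $Q$ be a quotient $\Lambda$-module of $B_\Sigma$ that is a finite $p$-group. Let $q_l$ be the additive order of the image of $x_l$ in $Q$. Then*

$$\Bigl|\sum_{l=1}^mw_l\,\tau(q_l)\Bigr|\le c(L)+2m+2b_1(\Sigma).$$

*Proof.* Put $b=b_1(\Sigma)$. Identify $\Sigma$ with the complement of $r$ open discs in the boundary of a handlebody $\mathcal H$, and set

$$W=Z\cup_{\Sigma\times S^1}(\mathcal H\times S^1).$$

Then $\partial W=M_{L(\mathbf w)}$ and $\chi(W)=\chi(Z)=1-\chi(\Sigma)=b$.

The infinite cyclic cover of $Z$ extends to a cover $\widetilde W$ of $W$. The map $H_1(\Sigma)\to H_1(\mathcal H)$ is onto, and $H_1(\Sigma\times\mathbb R)\to B_\Sigma$ is zero by Lemma 1(a). Mayer–Vietoris gives $H_1(\widetilde W)=B_\Sigma$. It follows that $H_1(W)=\mathbb Z$, generated by a meridian in $\partial W$. Hence $b_3(W)=b_1(W,\partial W)=0$ and $b_2(W)=b$.

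Writing $\pi=\pi_1W$, we obtain an epimorphism

$$\phi:\pi\to\pi/\pi''\cong B_\Sigma\rtimes\langle t\rangle\to\Gamma:=Q\rtimes\langle t\rangle$$

that sends a meridian to $t$. Let $\widehat W$ be the corresponding cover. We claim that the second $L^2$-Betti number of $W$ over $\Gamma$ is also $b$. The argument follows Casson and Gordon [CG].

The cover $\widehat W\to\widetilde W$ is regular with group $Q$. Since $Q$ is a $p$-group, the module $\mathbb F_p[Q]$ has a finite filtration whose quotients are the trivial module $\mathbb F_p$. Hence

$$\dim H_1(\widehat W;\mathbb F_p)\le|Q|\cdot\dim(B_\Sigma/pB_\Sigma)<\infty.$$

Let $W_1=\widehat W/\langle t\rangle$, a $|Q|$-fold cover of $W$. The finitely generated $\Lambda$-module $H_1(W_1;\Lambda)=H_1(\widehat W)$ has finite reduction modulo $p$. By Nakayama's lemma, its localization at the prime ideal $p\Lambda$ vanishes. So $H_1(W_1;\mathbb Q(t))=0$.

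Both $\widehat W$ and $\partial\widehat W$ have finitely many components, because $\langle t\rangle$ has finite index in $\Gamma$. Therefore $H_0(W_1;\mathbb Q(t))$ and $H_0(\partial W_1;\mathbb Q(t))$ vanish. By the exact sequence of the pair and duality, $H_3(W_1;\mathbb Q(t))$ and $H_4(W_1;\mathbb Q(t))$ vanish too. Thus

$$\dim H_2(W_1;\mathbb Q(t))=\chi(W_1)=|Q|\,b.$$

The $L^2$-Betti numbers over $\mathbb Z$ are the $\mathbb Q(t)$-Betti numbers, and restriction to a subgroup of finite index multiplies $L^2$-Betti numbers by the index [Lü, Lemma 1.34 and Theorem 1.35]. This proves the claim. By (R1),

$$|\rho(M_{L(\mathbf w)},\phi)|\le2b.$$

The meridian of the $l$th inserted knot maps to an element of order $q_l$ in the normal abelian subgroup $Q$. Since the meridian normally generates the group of that knot, this group has cyclic image of order $q_l$. By (R3), its zero surgery has $\rho$-invariant $w_l\tau(q_l)$. Applying Lemma 3 a total of $m$ times gives

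$$\Bigl|\rho(M_{L(\mathbf w)},\phi)-\rho(M_L,\phi_0)-\sum_lw_l\tau(q_l)\Bigr|\le2m$$

for some $\phi_0:\pi_1M_L\to\Gamma$. Since $|\rho(M_L,\phi_0)|\le c(L)$, the proposition follows. ∎

## 6. Proofs of Theorems B and A

### Proof of Theorem B

Let $L$ and $F$ realize $V$. Choose an integer $N>c(L)+4m$, and put $L'=L(N,\dots,N)$. Let $\Sigma$ be a minimal genus spanning surface for $L'$. Then $b_1(\Sigma)\le m$.

Suppose that some $x_l$ is nonzero. By Lemma 1(d), it survives in a quotient $Q=B_\Sigma/p^eB_\Sigma$. By (7), the sum in Proposition 4 is then at least $N$. That proposition gives $N\le c(L)+4m$, a contradiction.

Hence $I_\Sigma=0$. Theorem D and (1) give $g_4(L')=g_{\rm alg}(V)$.

For the second statement, a spanning surface whose complement has fundamental group $\mathbb Z$ has $B_\Sigma=0$. So Theorem D gives $g_{\rm alg}\le g_{\mathbb Z}$, and (1) gives the reverse inequality. ∎

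### Proof of Theorem A

Let $K$ be a knot with an $m$-band Seifert surface realizing $V$. Put $C=c(K)+2+4m$. Choose integers $0=N_0<N_1<N_2<\cdots$ with

$$N_j\ge2^{j+1}\varepsilon^{-1}(C+2mN_{j-1}),$$

and define $K_j=K(N_j,\dots,N_j)$.

Fix $a\ne0$ and put $n=|a|$. Then $K_a=L(\mathbf w)$, where $L$ is a connected sum of $n$ copies of $\pm K$, with a Seifert surface having $nm$ bands. Say that a band has *type $j$* if it belongs to a summand $\pm K_j$. Every band of type $j$ has weight $\operatorname{sgn}(a_j)N_j$.

Let $\Sigma$ be a minimal genus spanning surface for $K_a$, and write $B=B_\Sigma$ and $I=I_\Sigma$. We have $c(L)\le n(c(K)+2)$ and $b_1(\Sigma)\le nm$. So the right side of the inequality in Proposition 4 is at most $nC$.

Fix a prime $p$. By Lemma 1(b), choose $e$ with $I\cap p^eB\subset pI$. Let $Q_j$ be the quotient of $B/p^eB$ by the submodule generated by all $x_l$ of type greater than $j$. Call a band of type $j$ *essential* if its class $x_l$ is nonzero in $Q_j$. Let $k_j$ be the number of essential bands of type $j$.

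Apply Proposition 4 to $Q_j$. By (7), the contributions to the sum are as follows.

* Bands of type greater than $j$ contribute zero.
* Bands of type $j$ all have the same weight, and together contribute at least $k_jN_j$ in absolute value.
* Bands of type less than $j$ together contribute at most $2nmN_{j-1}$ in absolute value.

Hence $k_jN_j\le n(C+2mN_{j-1})$, so $k_j\le2^{-j-1}\varepsilon n$. In total there are at most $\varepsilon n/2$ essential bands.

In $B/p^eB$, the class of an inessential band is a $\Lambda$-linear combination of classes of bands of higher type. Only finitely many types occur. By descending induction on the type, the essential classes generate the image of $I$ in $B/p^eB$. This image is $I/(I\cap p^eB)$, which surjects onto $I/pI$. Therefore

$$\mu(I/pI)\le\varepsilon n/2.$$

This holds for every prime $p$, so Lemma 1(c) gives $\mu(I)\le\varepsilon n$. Theorem D and (1) now prove (2).

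Part 1 follows because genera are integers and $K_i\#-K_j$ has Seifert matrix $V\oplus-V$. The upper bound in part 2 follows from subadditivity of $g_4$.

For the lower bound, let $\mathcal A=\operatorname{coker}A_V$ be the Alexander module. It is nonzero because $\Delta_V\ne1$, so it surjects onto a field $\Lambda/\mathfrak m$. The Alexander module of $K_a$ is $\mathcal A^n$, which therefore needs at least $n$ generators. On the other hand, it has a presentation matrix with an invertible principal submatrix of codimension $2g_{\rm alg}(K_a)$. Hence

$$2g_{\rm alg}(K_a)\ge\mu(\mathcal A^n)\ge n.\tag{8}$$

Combining (2) and (8) completes the proof. ∎

## 7. Proof of Theorem C

Every knot with Seifert matrix $V$ satisfies $g_T(V)\le g_4\le g_{\rm alg}(V)$. We construct the required knots in three steps. Let $V$ have size $m=2h$, and put $s=h-g_T(V)$.

### Step 1. A starting knot

Choose a direct summand of rank $s$ on which $V$ vanishes, and extend a basis of it to a symplectic basis for $V-V^T$. In this basis, the upper left $s\times s$ block of $V$ is zero.

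Realize $V$ in the usual way, by adding twists and clasps to the bands of a standard genus $h$ surface. No twists or clasps are needed among the first $s$ bands, so we leave these bands fixed. Their core curves are disjoint and form a zero-framed unlink. Let $K$ be the boundary of the resulting surface.

Surgery along disjoint discs in $B^4$ bounded by these curves shows that $g_4(K)=g_T(V)$. This covers the case $g=0$.

For $\mathcal S\subset\{1,\dots,m\}$, let $K_{\mathcal S,N}$ be obtained by giving weight $N$ to the bands in $\mathcal S$ and weight zero to the others. Surgery along the unaffected curves gives

$$g_4(K_{\mathcal S,N})\le g_T(V)+|\mathcal S\cap\{1,\dots,s\}|.\tag{9}$$

### Step 2. Bands that detect concordance

Let $R=\mathbb Q[t^{\pm1}]$. The rational Alexander module of each of our knots is $R^m/A_VR^m$, and its standard generators $e_l$ are lifts of the circles around the bands. Up to conventions that do not affect the argument, its nonsingular Blanchfield pairing is

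$$\mathrm{Bl}(x,y)=(t-1)\,x^*A_V^{-1}y\in\mathbb Q(t)/R;$$

see [FP]. We use two classical facts [Ke; see also COT, Theorem 4.4]:

* If some submodule equals its orthogonal complement, then the knot is algebraically slice, that is, $g_T(V)=0$.
* For a slice knot, the pairing vanishes on the kernel of the map to the rational Alexander module of a slice disc exterior.

Let $P$ be the submodule generated by $e_{s+1},\dots,e_m$. We claim that $P^\perp\subset P$. Let $y\in R^m$ represent an element of $P^\perp$. Since $t-1$ acts invertibly on $P$, we have $A_V^{-1}y=(u,v)$ with $u\in\mathbb Q(t)^s$ and $v\in R^{m-s}$. The vector

$$y-A_V(0,v)=A_V(u,0)$$

represents the same class as $y$, and its first $s$ coordinates vanish. This proves the claim. In particular $P\ne0$, since $\Delta_V\ne1$.

We now choose a set $\mathcal S_0$ of bands.

* If $\mathrm{Bl}$ does not vanish on $P$, put $\mathcal S_0=\{s+1,\dots,m\}$.
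* Otherwise $P=P^\perp$, so $g_T(V)=0$. By nonsingularity, some $e_l$ pairs nontrivially with $P$. Put $\mathcal S_0=\{l,s+1,\dots,m\}$.

In either case $\mathrm{Bl}$ does not vanish on the span of $\{e_l:l\in\mathcal S_0\}$, and (9) gives

$$g_4(K_{\mathcal S_0,N})\le\max\{1,g_T(V)\}.\tag{10}$$

**Claim.** *For a fixed knot $J$ and $\mathcal S\supset\mathcal S_0$, the knot $K_{\mathcal S,N}$ is concordant to $J$ for only finitely many $N>0$.*

Fix a Seifert surface for $J$ with $m'$ bands. Then $K_{\mathcal S,N}\#-J$ is obtained from $K\#-J$ by tying knots into bands, with all weights equal to $0$ or $N$. Suppose that it bounds a slice disc $\Sigma$.

The Blanchfield pairing of a connected sum is the orthogonal sum of the pairings of its summands. So the second classical fact gives $x_l\ne0$ in $B_\Sigma$ for some $l\in\mathcal S_0$. Lemma 1(d), Proposition 4 and (7) now give

$$N\le c(K\#-J)+2(m+m').$$

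This proves the claim.

### Step 3. Intermediate values

Let $\max\{1,g_T(V)\}\le g\le g_{\rm alg}(V)$. Choose a chain

$$\mathcal S_0\subset\mathcal S_1\subset\dots\subset\mathcal S_k=\{1,\dots,m\}$$

that adds one band at a time, and let $N>c(K)+4m$.

The knots $K_{\mathcal S_i,N}$ and $K_{\mathcal S_{i+1},N}$ become the same link when the band in which they differ is cut. So they are joined by a genus one cobordism, and their four-genera differ by at most one.

The first knot in the chain has four-genus at most $g$, by (10). The last has four-genus $g_{\rm alg}(V)$, by the proof of Theorem B. Hence for every such $N$ there is an index $i(N)$ with

$$g_4(K_{\mathcal S_{i(N)},N})=g.$$

All these knots have Seifert matrix $V$. By the claim, each concordance class occurs for only finitely many $N$, so they represent infinitely many concordance classes. ∎
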